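\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\tot}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[A tumor with three cell populations]{A free boundary problem modeling a tumor with three cell populations: the stationary solution and its global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the radially symmetric free boundary problem for a tumor made of proliferating, quiescent and dead cells, where dead cells are removed at a finite positive rate. Stationary solutions were previously known in the limit of instantaneous removal, in which only two populations remain. We write the stationary problem as a singular system for the three cell fluxes and solve it by shooting from the free boundary. This gives existence under the usual sign conditions on the rates. Under two further inequalities, which include the standard hypotheses when proliferating cells do not die, we prove that the stationary solution is unique and stable. Moreover, every radially symmetric tumor that contains living cells converges to it at an exponential rate. The removal rate and the size of the initial tumor are arbitrary.
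\end{abstract}

\thanks{Keywords: Free boundary, Tumor growth, Shooting method, Singular system, Uniqueness, Global stability}
\thanks{2020 Mathematics Subject Classification: 35R35, 35B40, 35L60, 34B16, 92C50}
\maketitle

\section{Introduction}

A tumor without blood vessels is fed through its surface. As it grows, the nutrient supply to its interior drops, and the cells there stop dividing and eventually die. Tumor spheroids therefore show a proliferating rim, a quiescent zone and a largely necrotic center, and they tend to a dormant size. Dormancy is a dynamic balance: cells born near the surface drift inward, die, and are removed.

Free boundary models of this process go back to Greenspan \cite{G}. For one cell population the radially symmetric theory is well developed, starting with \cite{FR}. Models in which the three kinds of cells fill separate layers are also understood; see \cite{WXZ} and its references. If the populations are mixed and change type at finite rates, as in Pettet, Please, Tindall and McElwain \cite{PPTM}, one obtains a system of conservation laws coupled to the nutrient equation. Cui and Friedman \cite{CF1} proved that the radially symmetric problem with three populations has a global solution. They showed that its radius stays between positive constants if the removal rate $K_R$ of dead cells is positive, and tends to infinity if $K_R=0$. Local existence without symmetry is proved in \cite{ChF}.

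The analysis of the dormant state has concentrated on the limit $K_R=\infty$, where the dead cells disappear and a single transport equation remains. In that case Cui and Friedman \cite{CF2} proved existence and uniqueness of the stationary solution, using two shooting parameters. Chen, Cui and Friedman \cite{CCF} proved linear stability, and Cui \cite{C08,C13} proved local nonlinear stability. Cui \cite{C06} also obtained a stationary solution of a modified Ward--King model, which has two populations, living and dead. For the full model with $0<K_R<\infty$, the existence, uniqueness and stability of a stationary solution have, to our knowledge, all remained open. We refer to Friedman's surveys \cite{F04,F07} for this model and the questions it raises.

In this paper we answer these three questions in the radially symmetric case. Existence (Theorem \ref{thm:exist}) needs only sign conditions on the rates. Global stability (Theorem \ref{thm:stab}) and uniqueness (Theorem \ref{thm:unique}) need in addition the inequalities (A3) below.

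Our starting point is the method of Li and Hu \cite{LH}, who studied a model with extracellular matrix. They solve a scalar singular equation inward from the free boundary, where the singularity selects one solution, so that the radius is the only shooting parameter. They then obtain uniqueness by comparing solutions rescaled to the unit interval. We carry both steps over to three populations. In the shooting argument, a linear functional of the fluxes replaces the sign of the scalar growth rate. For the comparison, we find two ratios of the densities in which the cell kinetics is cooperative, and we prove a monotonicity property of the nutrient in the volume variable. With these, the rescaled stationary solution becomes a barrier for the time dependent problem. Perturbing a profile by exponentially decaying corrections to build a barrier is in the spirit of Fife and McLeod \cite{FM}.

\section{The model}

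We use the dimensionless form of the model in \cite{CF1}. The tumor occupies the ball $\{r<R(t)\}$ in $\R^3$.

\subsection{Nutrients}
Diffusion is fast compared with growth, and the nutrient concentration $c$ satisfies
\begin{equation}\label{eq:c}
c_{rr}+\frac2r c_r=F(c),\qquad 0<r<R(t).
\end{equation}

\subsection{Cell populations}
Let $p,q,d$ be the volume fractions of proliferating, quiescent and dead cells. Proliferating cells divide at rate $K_B(c)$, become quiescent at rate $K_Q(c)$, and die at rate $K_A(c)$. Quiescent cells resume proliferation at rate $K_P(c)$ and die at rate $K_D(c)$. All cells move with the same radial velocity $u$.

Write $\tot z=z_1+z_2+z_3$ for $z\in\R^3$, and let $\Sigma=\{z\in\R^3_+:\tot z=1\}$. The vector $x=(p,q,d)^T\in\Sigma$ satisfies
\begin{equation}\label{eq:x}
x_t+\frac1{r^2}(r^2ux)_r=A(c)x,\qquad
A=\begin{pmatrix}K_B-K_Q-K_A&K_P&0\\ K_Q&-K_P-K_D&0\\ K_A&K_D&-K_R\end{pmatrix}.
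\end{equation}
The sum of the three equations is
\begin{equation}\label{eq:u}
\frac1{r^2}(r^2u)_r=n:=K_B(c)p-K_Rd .
\end{equation}

\subsection{Boundary and initial conditions}
We require
\begin{equation}\label{eq:bc}
c_r(0,t)=0,\quad c(R(t),t)=1,\quad u(0,t)=0,\quad R'(t)=u(R(t),t),
\end{equation}
and prescribe
\begin{equation}\label{eq:ic}
R(0)=R_0>0,\qquad x(\cdot,0)=x_0=(p_0,q_0,d_0)^T\in C([0,R_0];\Sigma).
\end{equation}

\subsection{Assumptions on the rates}
Throughout the paper $K_R\in(0,\infty)$ is a constant, the functions $F,K_A,K_B,K_D,K_P,K_Q$ belong to $C^1[0,1]$, and the following hold on $[0,1]$:
\begin{itemize}
\item[(A1)] $F(0)=0$ and $F'>0$.
\item[(A2)] $K_B',K_P'>0$, \ $K_D',K_Q'<0$, \ $K_A'\le0$, and
\[K_B(0)=K_P(0)=K_A(1)=K_D(1)=K_Q(1)=0.\]
\end{itemize}
For uniqueness and stability we also assume:
\begin{itemize}
\item[(A3)] $K_A\le K_D$ \ and \ $K_A'-K_B'-K_D'\le\big(\sqrt{K_P'}+\sqrt{|K_Q'|}\big)^2$.
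\end{itemize}
The first inequality in (A3) says that proliferating cells die no faster than quiescent cells. The second is weaker than the condition $K_B'+K_D'>0$ used for two populations in \cite{CF2,CCF,C08}. For the linear rates $K_i=k_ic$ ($i=B,P$) and $K_i=k_i(1-c)$ ($i=A,D,Q$), condition (A3) reads
\[
k_A\le k_D\le k_A+k_B+(\sqrt{k_P}+\sqrt{k_Q})^2 .
\]

The paper is organized as follows. Section 3 rewrites the time dependent problem in volume coordinates. Section 4 constructs the stationary solution. Section 5 proves its global stability and uniqueness, and Section 6 discusses the scope of the results. The appendix contains the local theory of the singular system.

\section{Time dependent solution}

\subsection{The nutrient as a function of volume}
Let $C(r,R)$ be the solution of \eqref{eq:c} with $C_r(0,R)=0$ and $C(R,R)=1$. Up to the factor $4\pi/3$, the volume of the tumor is $V=R^3$ and the volume outside the sphere of radius $r$ is $W=R^3-r^3$. Define
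\[
\Gamma(w,V)=C\big(R(1-w)^{1/3},R\big),\qquad 0\le w\le1,\quad R=V^{1/3},
\]
so that $c=\Gamma(W/V,V)$. Thus $w=0$ is the surface and $w=1$ is the center.

\begin{lem}\label{lem:nut}
The function $\Gamma$ is continuous, and it is $C^1$ for $w<1$. We have $\Gamma(0,V)=1$, and $0<\Gamma<1$ for $w>0$. Moreover:
\begin{itemize}
\item[(i)] $\Gamma_w<0$ for $w<1$; \ $\Gamma(1,V)\to1$ as $V\to0$; \ $\Gamma(w,V)\to0$ as $V\to\infty$ if $w>0$.
\item[(ii)] $\Gamma_V$ is continuous on $[0,1]\times(0,\infty)$ and negative for $w>0$.
\item[(iii)] For fixed $W$, the function $V\mapsto\Gamma(W/V,V)$ is nondecreasing for $V\ge W$.
\item[(iv)] $|\Gamma(W/V,V)-\Gamma(W'/V,V)|\le\frac16F(1)|W-W'|^{2/3}$.
\end{itemize}
\end{lem}

\begin{proof}
The function $S(s,R)=C(sR,R)$ solves $\Delta S=R^2F(S)$ in the unit ball, with $S=1$ on the boundary. The constants $0$ and $1$ are a subsolution and a supersolution. Since $F'>0$, the solution is unique, $0<S<1$ inside, and $S$ is $C^1$ in $R$ by the implicit function theorem. We have
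\[
\Delta S_R-R^2F'(S)S_R=2RF(S)>0,\qquad S_R(1,R)=0,
\]
so $S_R<0$ inside. This proves (ii).

Let $m(r)=3C_r/r$, which is the mean value of $F(C)$ over the ball of radius $r$. Then $0<C_r\le F(1)r/3$ for $r>0$. This gives (iv) and the first two assertions of (i). With $\lambda=\min F'$, comparison gives $C\le R\sinh(\sqrt\lambda r)/(r\sinh(\sqrt\lambda R))$, and the last assertion of (i) follows.

To prove (iii), note that $rm'=3(F(C)-m)\ge0$. Differentiating this identity gives $m''=F'(C)m-4m'/r$. Also $(rC_R)''=F'(C)\,rC_R$, and $C_R=-C_r$ at $r=R$. Hence $Y(r)=rC_R+R^2m/3$ satisfies
\[
Y''-F'(C)Y=-\frac{4R^2}{3r}m'\le0,\qquad Y(0)>0,\qquad Y(R)=0 .
\]
By the maximum principle $Y\ge0$. If $r^3=R^3-W>0$ with $W$ fixed, then
\[
\frac{d}{dR}C(r,R)=C_R+\frac{R^2}{r^2}C_r=\frac Yr\ge0.\qedhere
\]
\end{proof}

Parts (ii) and (iii) point in opposite directions. In a larger tumor there is less nutrient at a given relative depth, but no less beneath a given volume of tissue. We shall use both facts.

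\subsection{Reformulation and global existence}
Label the particles by $\xi=1-r^3/R_0^3\in[0,1]$, where $r$ is the initial position. Along a particle path, \eqref{eq:x} becomes $\dot x=A(c)x-nx$, and a volume element grows at the rate $n$. Put $Z(\xi,t)=R_0^3\exp(\int_0^tn)\,x$, with $n$ and $x$ taken along the path. Then
\begin{equation}\label{eq:Z}
Z_t=A(c)Z,\qquad W(\xi,t)=\int_0^\xi\tot{Z}\,d\xi',\qquad V(t)=W(1,t),
\end{equation}
\begin{equation}\label{eq:Zc}
c=\Gamma(W/V,V),\qquad Z(\xi,0)=R_0^3\,x_0\big(R_0(1-\xi)^{1/3}\big).
\end{equation}
Conversely, a solution of \eqref{eq:Z}--\eqref{eq:Zc} determines
\[
R=V^{1/3},\qquad r=(V-W)^{1/3},\qquad x=Z/\tot Z,\qquad u=r_t.
\]
These satisfy \eqref{eq:c}--\eqref{eq:ic}, with \eqref{eq:x} understood along particle paths. This is our notion of solution, and it includes the classical solutions. Global existence is due to \cite{CF1}. We give the short proof in the present setting because we need continuous dependence.

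\begin{thm}\label{thm:global}
Problem \eqref{eq:Z}--\eqref{eq:Zc} has a unique solution for all $t\ge0$, and $Z\in\R^3_+$. The pair $\big(R(t),\,s\mapsto x(sR(t),t)\big)\in\R\times C([0,1];\Sigma)$ depends continuously on its initial value, uniformly on bounded time intervals.
\end{thm}

\begin{proof}
We have $c=S(s,R)$, where $R^3=\int_0^1\tot Z$ and $s^3=\int_\xi^1\tot Z/R^3$. If $\tot Z$ is multiplied by a function with values in $[e^{-\eta},e^{\eta}]$, then $s$ and $R$ change by factors in the same interval. Hence \eqref{eq:Z}--\eqref{eq:Zc} is an ODE in $C([0,1];\R^3)$. Its right side is Lipschitz on every bounded set on which $\tot Z$ has a positive lower bound.

The off-diagonal entries of $A$ are nonnegative, so $Z$ stays in $\R^3_+$. Therefore $-K_R\tot Z\le\tot Z_t\le K_B(1)\tot Z$, and the solution is global. The functions $Z$ and $s$ of $(\xi,t)$ depend continuously on the data in the maximum norm. The last assertion follows, because $x(sR(t),t)$ is uniformly continuous in $(s,t)$ on bounded time intervals.
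\end{proof}

\subsection{The composition along a particle path}
Let $z(t)\in\R^3_+$ solve $\dot z=A(c(t))z$. We call $z$ \emph{living} if $z_1+z_2>0$; this property does not depend on $t$. For living $z$ put
\[
\rho=\frac{z_1}{z_1+z_2},\qquad l=\frac{z_1+z_2}{\tot z},
\]
so that $p=\rho l$ and $p+q=l$. With $\kappa=K_B-K_A+K_D$, a computation gives
\begin{equation}\label{eq:rl}
\dot\rho=\rho\,g_1(\rho,c),\qquad \dot l=l\,g_2(\rho,l,c),\qquad n=n(\rho,l,c)=K_B\rho l-K_R(1-l),
\end{equation}
where
\[
g_1=\kappa(1-\rho)-K_Q+K_P\frac{1-\rho}{\rho},\qquad
g_2=(K_B\rho+K_R)(1-l)-K_A\rho-K_D(1-\rho).
\]

For $0<c<1$, the function $\rho g_1$ is a polynomial in $\rho$ of degree at most two. It is positive at $0$ and negative at $1$. For $c=1$ it equals $(1-\rho)(K_B\rho+K_P)$. In both cases it has exactly one zero $\bar\rho(c)$ in $[0,1]$. Set
\[
\mu(c)=(K_B-K_A)\bar\rho-K_D(1-\bar\rho),\qquad
\bar l(c)=\frac{\max\{K_R+\mu(c),0\}}{K_R+K_B\bar\rho}.
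\]
These functions are continuous on $(0,1]$, and $\bar\rho(1)=\bar l(1)=1$.

\begin{lem}\label{lem:limit}
If $z$ is living and $c(t)\to c_\infty\in(0,1]$ as $t\to\infty$, then $(\rho,l)\to(\bar\rho(c_\infty),\bar l(c_\infty))$.
\end{lem}

\begin{proof}
Outside any neighborhood of $\bar\rho(c_\infty)$, and for large $t$, the derivative $\dot\rho$ is bounded away from zero and points toward $\bar\rho(c_\infty)$. So $\rho$ converges. Then
\[
(\log l)^{\displaystyle\cdot}=K_R+\mu(c_\infty)-\big(K_R+K_B(c_\infty)\bar\rho(c_\infty)\big)l+o(1),
\]
and the same argument applies to $l$.
\end{proof}

\begin{lem}\label{lem:coop}
The function $n$ is nondecreasing in $\rho$, $l$ and $c$. If {\rm(A3)} holds, then for $0<\rho\le1$ and $0\le l\le1$,
\[
\rho\,\partial_\rho g_1\le-K_P,\quad \partial_cg_1\ge0,\qquad
\partial_\rho g_2\ge0,\quad \partial_lg_2\le-K_R,\quad \partial_cg_2\ge|K_D'|(1-\rho).
\]
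\end{lem}

\begin{proof}
The claim about $n$ is clear. Since $K_A\le K_D$, we have $\kappa\ge0$, and
\[
\rho\,\partial_\rho g_1=-\kappa\rho-K_P/\rho\le-K_P,\qquad
\partial_\rho g_2=K_B(1-l)+K_D-K_A\ge0 .
\]
For $\rho<1$, the Cauchy--Schwarz inequality and (A3) give
\[
\frac{\partial_cg_1}{1-\rho}=\kappa'+\frac{K_P'}{\rho}+\frac{|K_Q'|}{1-\rho}
\ge\kappa'+\big(\sqrt{K_P'}+\sqrt{|K_Q'|}\big)^2\ge0 .
\]
The other two inequalities follow at once from (A2).
\end{proof}

\section{The existence of a radially symmetric stationary solution}

A \emph{stationary solution} consists of $R>0$, $c=C(\cdot,R)$, $x\in C([0,R];\Sigma)$ and $u\in C^1[0,R]$ such that $r^2ux\in C^1[0,R]$ and
\begin{equation}\label{eq:stat}
(r^2ux)'=r^2A(c)x,\qquad u(0)=u(R)=0 .
\end{equation}
The system is singular at both ends. As in \cite{LH}, we start from $r=R$. The following local result plays the role of Theorem 4.1 of \cite{LH}. It belongs to the classical theory of singularities of the first kind (see, e.g., \cite{dHW}), and we prove the version we need in the appendix.

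\begin{thm}\label{thm:sing}
Let $H(w,z,\lambda)\in\R^m$ be defined for small $w\ge0$, small $z\in\R^m$, and $\lambda$ in a compact interval. Assume that $H,H_w,H_z$ are continuous and $H(0,0,\lambda)=0$. Assume also that $B=H_z(0,0,\lambda)$ is independent of $\lambda$ and that its eigenvalues have negative real parts. Then there is $w_1>0$, independent of $\lambda$, such that
\[
wz'=H(w,z,\lambda),\qquad z(0)=0
\]
has a unique solution in $C[0,w_1]\cap C^1(0,w_1]$. This solution belongs to $C^1[0,w_1]$, and it depends continuously on $\lambda$ in $C[0,w_1]$.
\end{thm}

\subsection{The solution near the free boundary}
Put $w=1-r^3/R^3$ and introduce the inward flux $J=-3r^2ux/R^3$, with total flux $N=\tot J$. Where $u<0$, equation \eqref{eq:stat} is equivalent to
\begin{equation}\label{eq:J}
J'=A(\Gamma(w,V))\frac JN,\qquad J(0)=0.
\end{equation}
We have to choose $V$ so that $N>0$ on $(0,1)$ and $J(1)=0$. It is convenient to set $\Gamma(w,V)=\Gamma(1,V)$ for $w>1$. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$.

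\begin{lem}\label{lem:ivp}
For each $V>0$, problem \eqref{eq:J} has a solution with $J'(0)=K_B(1)e_1$, defined on a maximal interval $(0,T(V))$ on which $N>0$. It has the following properties.
\begin{itemize}
\item[(i)] $J/N\in C^1[0,T)$, all components of $J$ are positive on $(0,T)$, and $-K_R\le N'\le K_B(1)$.
\item[(ii)] If $T<\infty$, then $J(w)\to0$ as $w\uparrow T$.
\item[(iii)] If $w<T(V_0)$, then $w<T(V)$ for $V$ near $V_0$, and $J(w)$ is continuous in $V$ at $V_0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $k=K_B(1)$ and $J=wj$, with $j=ke_1+z$. Then \eqref{eq:J} becomes
\[
wz'=H(w,z,V):=A(\Gamma(w,V))\frac{j}{\tot j}-j .
\]
Since $A(1)e_1=ke_1$, we have $H(0,0,V)=0$. Also
\[
H_z(0,0,V)=\begin{pmatrix}-1&K_P(1)/k-1&-1\\0&-1-K_P(1)/k&0\\0&0&-1-K_R/k\end{pmatrix}.
\]
So Theorem \ref{thm:sing} applies. For $w>0$ and $N>0$ the equation is regular, which gives the maximal solution and (iii).

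Near $w=0$ we have $J_1>0$. As long as $J_1>0$, the inequality $J_2<0$ would imply $J_2'>0$; hence $J_2\ge0$. As long as $J_2\ge0$, we have $J_1'\ge-\mathrm{const}\cdot J_1/N$; hence $J_1$ cannot vanish in $(0,T)$. At a zero $w>0$ of $J_2$ we would have $J_2'=K_QJ_1/N>0$, which is impossible. Thus $J_2>0$, and in the same way $J_3>0$. Now $J/N\in\Sigma$ and $N'=n$, which proves (i).

Finally, $J$ is Lipschitz. If $T<\infty$, it has a limit at $T$, and this limit is zero by maximality.
\end{proof}

\subsection{Dependence on the shooting parameter}
The function
\[
K_B-K_A-\frac{K_QK_D}{K_P+K_D}
\]
is strictly increasing, negative at $c=0$, and positive at $c=1$. Let $c_1\in(0,1)$ be its zero, and put $\beta=K_P(c_1)/(K_P(c_1)+K_D(c_1))\in(0,1)$. Then
\begin{equation}\label{eq:alpha}
(1,\beta,0)A(c)=(\alpha_1(c),\alpha_2(c),0),
\end{equation}
where
\[
\alpha_1=K_B-K_A-(1-\beta)K_Q,\qquad \alpha_2=(1-\beta)K_P-\beta K_D .
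\]
Both $\alpha_1$ and $\alpha_2$ are strictly increasing, and both vanish at $c_1$.

\begin{lem}\label{lem:T}
{\rm(i)} If $T(V)<\infty$, then $\Gamma(T(V),V)<c_1$.

{\rm(ii)} For each $c_2\in(0,c_1)$ there is $b_2>0$, independent of $V$, with the following property. If $w<T(V)$ and $\Gamma(w,V)\le c_2$, then $T(V)\le w+N(w)/b_2$.
\end{lem}

\begin{proof}
(i) Otherwise $\Gamma\ge c_1$ on $[0,T]$. By \eqref{eq:alpha}, the positive function $J_1+\beta J_2$ is then nondecreasing on $(0,T)$. This contradicts Lemma \ref{lem:ivp}(ii).

(ii) Let $\varphi=(1,\beta,\beta')$, with $\beta'\in(0,1)$ small. For $c\le c_2$, all entries of
\[
\varphi A(c)=(\alpha_1+\beta'K_A,\ \alpha_2+\beta'K_D,\ -\beta'K_R)
\]
are at most $-b_2$ for some $b_2>0$. Hence $(\varphi J)'\le-b_2$ on $[w,T)$. Since $0<\varphi J\le N$, the claim follows.
\end{proof}

\begin{lem}\label{lem:shoot}
The sets $\{V:T(V)>1\}$ and $\{V:T(V)<1\}$ are open and nonempty.
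\end{lem}

\begin{proof}
The first set is open by Lemma \ref{lem:ivp}(iii). If $V$ is small, then $\Gamma>c_1$ everywhere, so $T(V)=\infty$ by Lemma \ref{lem:T}(i).

Suppose $T(V_0)<1$, and choose $c_2$ with $\Gamma(T(V_0),V_0)<c_2<c_1$. For $w<T(V_0)$ close to $T(V_0)$ we have
\[
\Gamma(w,V_0)<c_2,\qquad w+N(w)/b_2<1.
\]
These inequalities persist for $V$ near $V_0$. By Lemma \ref{lem:T}(ii), the second set is open.

Finally, fix any $c_2\in(0,c_1)$, and fix $w>0$ with $w(1+K_B(1)/b_2)<1$. For large $V$ we have $\Gamma(w,V)\le c_2$. Either $T(V)\le w$, or Lemma \ref{lem:T}(ii) applies with $N(w)\le K_B(1)w$. In both cases $T(V)<1$.
\end{proof}

\subsection{Existence for the stationary system}

\begin{thm}[Existence]\label{thm:exist}
Assume {\rm(A1)} and {\rm(A2)}. For every $K_R\in(0,\infty)$ there is a stationary solution $(R_*,c_*,x_*,u_*)$. It satisfies $x_*\in C^1(0,R_*]$ and $x_*(R_*)=e_1$, and
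\[
u_*<0,\qquad p_*,q_*,d_*>0\qquad\text{for }0<r<R_* .
\]
The center is completely dead, that is, $d_*(0)=1$, if and only if $K_R+\mu(c_*(0))\le0$.
\end{thm}

\begin{proof}
Since $(0,\infty)$ is connected, Lemma \ref{lem:shoot} gives $V_*$ with $T(V_*)=1$. Let $J_*,N_*$ be the corresponding solution. Put $R_*=V_*^{1/3}$, $x_*=J_*/N_*$ and $u_*=-R_*^3N_*/(3r^2)$. Then $u_*(R_*)=0$, and the differential equation in \eqref{eq:stat} holds for $r>0$.

It remains to examine the center. Define $\tau$ by $dw/d\tau=N_*(w)$. Since $N_*(w)\le K_R(1-w)$, we have $\tau\to\infty$ as $w\to1$. Moreover $dJ_*/d\tau=A(c)J_*$, with $c\to\Gamma(1,V_*)\in(0,1)$. By Lemma \ref{lem:limit}, $x_*$ extends continuously to $r=0$, and there $(\rho,l)=(\bar\rho,\bar l)(c_*(0))$. This gives the criterion for $d_*(0)=1$.

Since $N_*(1)=0$, we have $u_*=r^{-2}\int_0^rn_*s^2\,ds$, where $n_*=K_B(c_*)p_*-K_Rd_*$ is continuous. Hence $u_*\in C^1[0,R_*]$, $u_*(0)=0$, and \eqref{eq:stat} holds on $[0,R_*]$.
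\end{proof}

\subsection{Monotonicity of the profile}
In the remaining proofs we regard $c_*,\rho_*,l_*,p_*,n_*$ as functions of $w\in[0,1]$. By \eqref{eq:rl},
\begin{equation}\label{eq:prof}
N_*(\log\rho_*)'=g_1(\rho_*,c_*),\qquad N_*(\log l_*)'=g_2(\rho_*,l_*,c_*),\qquad N_*(w)=\int_0^wn_* ,
\end{equation}
where the first two equations hold for $0\le w<1$. We have $\rho_*(0)=l_*(0)=1$, $0<\rho_*<1$ on $(0,1]$, and $l_*>0$ on $[0,1)$.

\begin{lem}\label{lem:mono}
If {\rm(A3)} holds, then $\rho_*$ and $l_*$ are nonincreasing in $w$.
\end{lem}

\begin{proof}
Let $G_1(w),G_2(w)$ be the right sides of the first two equations in \eqref{eq:prof}. They vanish at $w=0$, and
\[
G_1'=\rho_*\partial_\rho g_1\frac{G_1}{N_*}+\partial_cg_1\,c_*',\qquad
G_2'=l_*\partial_lg_2\frac{G_2}{N_*}+\rho_*\partial_\rho g_2\frac{G_1}{N_*}+\partial_cg_2\,c_*' .
\]
By Lemma \ref{lem:coop}, $G_1'\le0$ wherever $G_1>0$. Hence $G_1\le0$. Then $G_2'\le0$ wherever $G_2>0$, and so $G_2\le0$.
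\end{proof}

\section{Asymptotic stability and uniqueness}

In this section we assume (A1)--(A3) and fix a stationary solution given by Theorem \ref{thm:exist}. We compare a time dependent solution with the stationary profile stretched to a volume $\Lambda(t)$, where $\Lambda(t)$ moves slowly toward $V_*$.

\subsection{Choice of constants}
Let $L\ge1$ be a Lipschitz constant, in each variable separately, for $n$ and $g_2$ on $[0,1]^3$ and for $g_1$ on $[\rho_*(1)/3,1]\times[0,1]$. Put
\[
b=K_P(c_*(1)),\quad M=\max\Big\{1,\frac{24L}{K_R}\Big\},\quad C_1=4LM,\quad
C_2=\max_{[0,1/2]}\big(|(\log\rho_*)'|+|(\log l_*)'|\big).
\]
Choose $w_0\in(0,1/2]$ so that
\begin{equation}\label{eq:w0}
l_*(w_0)\ge\tfrac12,\qquad 2C_1C_2w_0\le\min\{b/4,L\}.
\end{equation}
By Lemma \ref{lem:nut}(ii) there is $a>0$ such that, for all $h\ne0$,
\begin{equation}\label{eq:gain}
\operatorname{sgn}(h)\big(\Gamma(w,V_*e^h)-c_*(w)\big)\le
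\begin{cases}0,&0\le w\le1,\\-a|\tanh h|,&w_0/2\le w\le1.\end{cases}
\end{equation}
Set
\[
a_1=\frac a2\,\min K_B'\int_{w_0/2}^{w_0}p_*\,dw,\qquad a_2=\frac a2\,(1-\rho_*(w_0))\min|K_D'| .
\]
Finally choose $\theta>0$ with
\[
M\theta\le1,\qquad C_1\theta<a_1,\qquad (L+M)\theta<a_2,
\]
and put
\[
\delta=\min\Big\{\theta,\frac a2,\frac{b\theta}{4L}\Big\},\qquad \nu=\min\Big\{\theta,\frac b4,\frac{K_R}{16}\Big\}.
\]

Given $t_0\ge0$ and $h_0\ne0$, let $h$ solve $\dot h=-\nu\tanh h$ with $h(t_0)=h_0$. Write
\[
\sigma=\operatorname{sgn}h_0,\qquad \Lambda(t)=V_*e^{h(t)},\qquad \eps(t)=|\tanh h(t)|.
\]
Then $\sinh h=e^{-\nu(t-t_0)}\sinh h_0$, and
\begin{equation}\label{eq:eps}
\dot h=-\sigma\nu\eps,\qquad \dot\eps\ge-\nu\eps,\qquad \eps\le|h|\le e^{-\nu(t-t_0)}|\sinh h_0| .
\end{equation}
The sign $\sigma=1$ will give an upper barrier, and $\sigma=-1$ a lower barrier.

\subsection{The comparison lemma}
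We allow a small error in the nutrient, and we allow $Z$ to vanish at some labels. This is needed for tumors whose surface is initially dead.

Let $Z\in\R^3_+$ and $c\in(0,1]$ be continuous on $[0,1]\times[t_0,\infty)$ and satisfy \eqref{eq:Z}, with $V>0$. Put $w(\xi,t)=W(\xi,t)/\Lambda(t)$. We say that $\mathcal P(t)$ holds if $\sigma(\Lambda(t)-V(t))>0$ and every label with $w(\xi,t)<1$ and $Z(\xi,t)\neq0$ satisfies the following:
\begin{equation}\label{eq:P}
\begin{aligned}
\sigma=1:&\quad\text{if $Z$ is living, then } \rho\le e^{\theta\eps}\rho_*(w)\text{ and } l\le e^{M\theta\eps}l_*(w);\\
\sigma=-1:&\quad\text{$Z$ is living, }\ \rho\ge e^{-\theta\eps}\rho_*(w)\text{ and } l\ge e^{-M\theta\eps}l_*(w).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:comp}
Assume that
\begin{equation}\label{eq:err}
\sigma\big(c-\Gamma(W/V,V)\big)\le\delta\eps(t)\qquad\text{for all }\xi\text{ and all }t\ge t_0 .
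\end{equation}
If $\mathcal P(t_0)$ holds, then $\mathcal P(t)$ holds for all $t\ge t_0$.
\end{lem}

\begin{proof}
Starred functions are evaluated at $w=w(\xi,t)$. Suppose that $\sigma(\Lambda-V)\ge0$ and $w\le1$. By Lemma \ref{lem:nut}(iii),
\[
\sigma\big(\Gamma(W/V,V)-\Gamma(w,\Lambda)\big)\le0 .
\]
Together with \eqref{eq:gain} and \eqref{eq:err}, this gives
\begin{equation}\label{eq:cc}
\sigma(c-c_*)\le\delta\eps,\qquad\text{and}\qquad \sigma(c-c_*)\le-\frac a2\eps\quad\text{if }w\ge w_0/2 .
\end{equation}
For labels with $w\le1$, we compare the speed of a particle with the stationary speed by means of
\[
D(\xi,t)=\sigma\big(w_t-N_*(w)\big).
\]

\textbf{Step 1.} \emph{If $\sigma(\Lambda-V)\ge0$ and \eqref{eq:P} hold at time $t$, then}
\begin{equation}\label{eq:D}
D\le C_1\theta\eps w\quad\text{for }w\le1,\qquad D<0\quad\text{for }w_0\le w\le1 .
\end{equation}

We have $W_t=\int_0^\xi n\tot Z\,d\xi'$. Writing $dw=\tot Z\,d\xi'/\Lambda$, and using \eqref{eq:prof} and \eqref{eq:eps}, we obtain
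\begin{equation}\label{eq:Dint}
D=\int_0^\xi\sigma(n-n_*)\,dw+\nu\eps w .
\end{equation}
All fractions lie in $[0,1]$, so \eqref{eq:P} implies $\sigma(\rho-\rho_*)\le\theta\eps$ and $\sigma(l-l_*)\le M\theta\eps$ at living labels. By the monotonicity of $n$,
\[
\sigma\big(n-n(\rho_*,l_*,c)\big)\le2LM\theta\eps .
\]
This also holds at the other labels with $Z\ne0$ and $w<1$, since there $\sigma=1$ and $n=-K_R$.

Next,
\[
\sigma\big(n(\rho_*,l_*,c)-n_*\big)=\sigma\big(K_B(c)-K_B(c_*)\big)p_*.
\]
By \eqref{eq:cc} this is at most $L\theta\eps$, and it is at most $-\frac a2\eps p_*\min K_B'$ where $w\ge w_0/2$. Now \eqref{eq:Dint} gives
\[
D\le(2LM+L+1)\theta\eps w\le C_1\theta\eps w .
\]
For $w\ge w_0$ it gives $D\le(C_1\theta-a_1)\eps<0$.

\textbf{Step 2.} \emph{Suppose that for all $t\in[t_0,t_1)$,}
\begin{equation}\label{eq:Q}
\sigma(\Lambda-V)>0,\qquad D\le2C_1\theta\eps w\quad\text{for }w\le w_0,\qquad D<0\quad\text{for }w_0\le w\le1 .
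\end{equation}
\emph{Then \eqref{eq:P} holds on $[t_0,t_1)$.}

A label with $w<1$ at some time in this interval had $w<1$ at all earlier times. For $\sigma=1$ this follows from $V<\Lambda$. For $\sigma=-1$ it follows from $w_t>N_*(1)=0$ at $w=1$. So \eqref{eq:P} applies to this label at $t_0$, and we may assume that it is living.

Put
\[
E_1=\sigma\log(\rho/\rho_*),\qquad E_2=\sigma\log(l/l_*),\qquad y_1=\log\rho_*,\qquad y_2=\log l_*.
\]
Let $g_i^*$ denote the value of $g_i$ on the stationary profile. By \eqref{eq:rl}, \eqref{eq:prof} and Lemma \ref{lem:mono},
\begin{equation}\label{eq:E}
\dot E_i=\sigma(g_i-g_i^*)+|y_i'(w)|\,D .
\end{equation}
By \eqref{eq:Q} and \eqref{eq:w0}, the last term is at most $\min\{b/4,L\}\theta\eps$ if $w\le w_0$, and it is nonpositive if $w\ge w_0$.

Consider a time at which $E_1=\theta\eps$. Then $\rho\ge\rho_*(1)/3$. By Lemma \ref{lem:coop} and \eqref{eq:cc},
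\[
\sigma(g_1-g_1^*)=\sigma\big(g_1(\rho,c_*)-g_1^*\big)+\sigma\big(g_1(\rho,c)-g_1(\rho,c_*)\big)\le-b\theta\eps+L\delta\eps .
\]
Hence $\dot E_1\le-b\theta\eps/2<\theta\dot\eps$. It follows that $E_1\le\theta\eps$ throughout.

Now consider a time at which $E_2=M\theta\eps$. Since $M\theta\eps\le1$, we have $\sigma(l-l_*)\ge l_*M\theta\eps/2$. Changing $\rho$, then $l$, then $c$, and using Lemma \ref{lem:coop}, we find
\[
\sigma(g_2-g_2^*)\le L\theta\eps-\tfrac12K_Rl_*M\theta\eps+\sigma\big(g_2(\rho_*,l_*,c)-g_2^*\big).
\]
If $w\le w_0$, then $l_*\ge1/2$ and the last term is at most $L\theta\eps$. Thus
\[
\dot E_2\le\big(3L-\tfrac14K_RM\big)\theta\eps\le-\tfrac18K_RM\theta\eps<M\theta\dot\eps .
\]
If $w\ge w_0$, the last term is at most $-a_2\eps$, by \eqref{eq:cc}. Thus
\[
\dot E_2\le(L\theta-a_2)\eps<-M\theta\eps\le M\theta\dot\eps .
\]
It follows that $E_2\le M\theta\eps$ throughout.

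\textbf{Step 3.} \emph{If $\mathcal P(t')$ holds, then \eqref{eq:Q} holds for $t\geq t'$ close to $t'$.}

By Step 1, \eqref{eq:D} holds at $t'$. The first and third conditions in \eqref{eq:Q} persist by continuity and compactness. For the second, note that $D\equiv0$ at labels with $W=0$. At the other labels,
\[
\frac Dw=\sigma\Big(\frac{W_t}{W}-\dot h-\frac{N_*(w)}{w}\Big).
\]
Here $W_t/W$ is the mean of $n$ over $[0,\xi]$ with weight $\tot Z$. It is continuous in $t$ uniformly in $\xi$, because $|Z_t|\le\mathrm{const}\cdot\tot Z$ and $c$ is continuous. The function $N_*(w)/w$ is uniformly continuous on $(0,1]$. So the bound $D/w\le C_1\theta\eps$ at $t'$ implies $D/w\le2C_1\theta\eps$ for $w\le w_0$ at nearby times.

\textbf{Step 4.} Let $[t_0,t_1)$ be the largest interval of this form on which \eqref{eq:Q} holds. By Step 3, $t_1>t_0$. Suppose $t_1<\infty$. By Step 2 and continuity, \eqref{eq:P} and $\sigma(\Lambda-V)\ge0$ hold at $t_1$. So \eqref{eq:D} holds at $t_1$.

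If $V(t_1)=\Lambda(t_1)$, then the label $\xi=1$ has $w=1$ and $\sigma w_t=D<0$ at $t_1$. This is impossible, because $\sigma(w-1)<0$ for this label before $t_1$. Hence $\mathcal P(t_1)$ holds, and Step 3 contradicts the maximality of $t_1$. Thus $t_1=\infty$, and Step 2 completes the proof.
\end{proof}

\subsection{Global stability}
If $p_0+q_0\equiv0$, then $R(t)=R_0e^{-K_Rt/3}$. Every other tumor approaches the stationary one. In the next statement $x_*$ and $d_*$ are written as functions of $r$, and
\[
\mathcal E(s,t)=|x(sR(t),t)-x_*(sR_*)|,\qquad 0\le s\le1.
\]

\begin{thm}[Global stability]\label{thm:stab}
Assume {\rm(A1)--(A3)}. There is $\nu>0$, depending only on $F$ and the rates, such that the following hold for all initial data \eqref{eq:ic} with $p_0+q_0\not\equiv0$.
\begin{itemize}
\item[(a)] For some constant $C$ depending on the data,
\[|R(t)-R_*|+\int_0^1\mathcal E(s,t)\,s^2\,ds\le Ce^{-\nu t}.\]
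\item[(b)] If $p_0(R_0)+q_0(R_0)>0$, then $\max_{s_0\le s\le1}\mathcal E(s,t)\le C(s_0)e^{-\nu t}$ for every $s_0\in(0,1)$.
\item[(c)] If, in addition, either $p_0+q_0>0$ on $[0,R_0]$ or $d_*(0)=1$, then $\max_{0\le s\le1}\mathcal E(s,t)\to0$.
\end{itemize}
Moreover, the stationary solution is stable in the sense of Lyapunov with respect to the distance $|R-R_*|+\max_s\mathcal E$.
\end{thm}

\begin{proof}
We use the position variable $\omega=W/V=1-s^3$. Let $f$ stand for either $p$ or $l=p+q$. These two functions determine $x$, and $f_*$ is nonincreasing by Lemma \ref{lem:mono}. Note that $\eps(t_0)>1/2$ whenever $|h_0|\ge1$.

\textbf{Step 1. The upper barrier.} Take $t_0=0$. Choose $h_0\ge1$ so large that $\Lambda(0)>V(0)$ and $\rho_*,l_*\ge e^{-\theta/2}$ on $[0,V(0)/\Lambda(0)]$. Then $\mathcal P(0)$ holds, because $\rho,l\le1$. Denote the corresponding functions $\Lambda,\eps$ by $\Lambda_+,\eps_+$. By Lemma \ref{lem:comp},
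\begin{equation}\label{eq:up}
V<\Lambda_+,\qquad f(\omega,t)\le e^{2M\theta\eps_+}f_*(\omega V/\Lambda_+)\qquad\text{for }t\ge0 .
\end{equation}

\textbf{Step 2. The lower barrier.} We discard the cells that were dead at $t=0$, by setting
\[
\tilde Z(\xi,t)=Z(\xi,t)-Z_3(\xi,0)e^{-K_Rt}e_3 .
\]
Then $\tilde Z_t=A(c)\tilde Z$ and $\tilde Z(\xi,0)=(Z_1,Z_2,0)^T(\xi,0)$, so $\tilde Z\in\R^3_+$. Define $\tilde W,\tilde V$ as in \eqref{eq:Z}. We have $0\le W-\tilde W\le V(0)e^{-K_Rt}$ and $0<\tilde V\le V$. By Lemma \ref{lem:nut}(iv) and (iii),
\begin{equation}\label{eq:ctilde}
c\ge\Gamma(\tilde W/\tilde V,\tilde V)-C_3e^{-2K_Rt/3},\qquad C_3=\tfrac16F(1)V(0)^{2/3}.
\end{equation}

Let $\xi_0<1$ be the infimum of the living labels. Then $\tilde W(\xi_0,t)=0$, so $c(\xi_0,t)\to1$ by \eqref{eq:ctilde}. Consider the two solutions of $\dot z=A(c(\xi_0,t))z$ with $z(0)=e_1$ and $z(0)=e_2$. By Lemma \ref{lem:limit}, both satisfy $z_1/\tot z\to1$. Fix $t_0$ so large that
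\[
z_1(t_0)/\tot{z(t_0)}>e^{-\theta/2}\ \text{ for both solutions},\qquad C_3e^{-2K_Rt_0/3}\le\delta/2 .
\]
By continuity, the first inequality remains true when $\xi_0$ is replaced by any $\xi\in[\xi_0,\xi_1]$, for some $\xi_1>\xi_0$. By linearity,
\[
\tilde Z_1(\xi,t_0)\ge e^{-\theta/2}\tot{\tilde Z(\xi,t_0)}\qquad\text{for }0\le\xi\le\xi_1 .
\]

Since $\tilde W(\xi_1,t_0)>0$, we can choose $h_0\le-1$ with $\Lambda(t_0)<\tilde W(\xi_1,t_0)$. Denote the corresponding functions by $\Lambda_-,\eps_-$. Because $\rho,l\ge p$, the property $\mathcal P(t_0)$ holds for $\tilde Z$. We also have $\eps_-(t)\ge\frac12e^{-\nu(t-t_0)}$ and $\nu<2K_R/3$, so \eqref{eq:ctilde} implies \eqref{eq:err}. Thus Lemma \ref{lem:comp} applies to $\tilde Z$.

The first two components of $\tilde Z$ and $Z$ agree. Integrating \eqref{eq:P}, we therefore obtain
\begin{equation}\label{eq:low}
V\geq\tilde V>\Lambda_-,\qquad V\int_0^1f(\omega,t)\,d\omega\ge\Lambda_-e^{-2M\theta\eps_-}\int_0^1f_*\,dw\qquad\text{for }t\ge t_0 .
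\end{equation}

\textbf{Step 3. Proof of (a).} By \eqref{eq:eps}, both $\eps_\pm$ and $\Lambda_\pm-V_*$ are $O(e^{-\nu t})$. Hence so is $V-V_*$. Since $f_*$ is nonincreasing, the bound for $f$ in \eqref{eq:up} is at least $f_*(\omega)$. Therefore
\[
\int_0^1(f-f_*)_+\,d\omega\le\Big(e^{2M\theta\eps_+}\frac{\Lambda_+}{V}-1\Big)\int_0^1f_*\,dw=O(e^{-\nu t}).
\]
By \eqref{eq:low}, $\int_0^1(f-f_*)\,d\omega\ge-Ce^{-\nu t}$. Now (a) follows from the identity $|f-f_*|=2(f-f_*)_+-(f-f_*)$.

\textbf{Step 4. Proof of (b).} The label $\xi=0$ is now living, and $c(0,t)=1$. By Lemma \ref{lem:limit} and continuity, there are $t_0$ and $\xi_1>0$ such that $p\ge e^{-\theta/2}$ at time $t_0$ for $\xi\le\xi_1$. Choose a new $h_0\le-1$ with $\Lambda_-(t_0)<W(\xi_1,t_0)$, and apply Lemma \ref{lem:comp} to $Z$ itself. This gives $V>\Lambda_-$ and
\begin{equation}\label{eq:lowpt}
f(\omega,t)\ge e^{-2M\theta\eps_-}f_*(\omega V/\Lambda_-)\qquad\text{for }\omega V<\Lambda_-,\ t\ge t_0 .
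\end{equation}
Since $f_*\in C^1[0,1)$, assertion (b) follows from \eqref{eq:up} and \eqref{eq:lowpt}.

\textbf{Step 5. Proof of (c).} The function $f_*$ is continuous on $[0,1]$, so \eqref{eq:up} gives $\limsup_{t\to\infty}\max_\omega(f-f_*)\le0$. In view of (b), it remains to show that
\begin{equation}\label{eq:center}
\liminf_{t\to\infty}\min_\omega f(\omega,t)\ge f_*(1).
\end{equation}
If the stationary center is dead, then $f_*(1)=0$ and there is nothing to prove.

Otherwise all labels are living. Let $0<c'<c_*(1)$. By (a) there is $t_1$ such that $c\ge c'$ everywhere for $t\ge t_1$. By Lemma \ref{lem:coop}, the pair $(\rho,l)$ of every label is bounded below by the solution of \eqref{eq:rl} with $c\equiv c'$ and value $(0,\min_\xi l(\xi,t_1))$ at $t_1$. By Lemma \ref{lem:limit}, this solution tends to $(\bar\rho(c'),\bar l(c'))$. Letting $c'\uparrow c_*(1)$ proves \eqref{eq:center}.

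\textbf{Step 6. Lyapunov stability.} Consider all data within a small fixed distance of the stationary solution. They satisfy $V_*/2\le V(0)\le2V_*$, and $p_0\ge e^{-\theta/2}$ on a fixed interval $0\le\xi\le\xi_1$. If the stationary center is not dead, they also satisfy $p_0+q_0\ge l_*(1)/2$.

Hence Steps 1 and 4 apply with $t_0=0$ and with values of $h_0$ independent of the data. In Step 5, the time $t_1$ and a positive lower bound for $\min_\xi l(\xi,t_1)$ can also be chosen independently of the data. So the convergence in (c) is uniform over these data. Combined with continuous dependence on bounded time intervals (Theorem \ref{thm:global}), this proves stability.
\end{proof}

\subsection{The uniqueness}

\begin{thm}[Uniqueness]\label{thm:unique}
Assume {\rm(A1)--(A3)}. For every $K_R\in(0,\infty)$, problem \eqref{eq:stat} has exactly one solution.
\end{thm}

\begin{proof}
Let $(R,c,x,u)$ be any stationary solution. We make no assumption on the sign of $u$. Summing \eqref{eq:stat} gives $(r^2u)'=r^2n$. Where $u\ne0$, the function $x$ is $C^1$ and $ux'=A(c)x-nx$. If $u(r_0)=0$, then
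\[
x(r)\int_{r_0}^rs^2n\,ds=\int_{r_0}^rs^2A(c)x\,ds .
\]
Dividing by $\int_{r_0}^rs^2\,ds$ and letting $r\to r_0$, we get $A(c)x=nx$ at $r_0$.

Since $u$ is Lipschitz, a particle is either at rest or never meets a zero of $u$. So $\dot x=A(c)x-nx$ along every particle path, and we have a time independent solution in the sense of Section 3. It contains living cells, since otherwise $u(R)=-K_RR/3\ne0$. Theorem \ref{thm:stab}(a) now gives $R=R_*$ and $x=x_*$. Consequently $c=c_*$ and $u=u_*$.
\end{proof}

\section{Discussion}

Under (A1)--(A3), the radially symmetric dynamics has only two outcomes. A tumor made entirely of dead cells disappears, and every other tumor tends to the same dormant state. In particular, the delays caused by quiescence and by slow removal of dead cells produce neither sustained oscillations nor several dormant sizes. The dormant tumor contains all three populations at every interior point other than the center.

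The extra hypotheses in Theorem \ref{thm:stab}(b) and (c) are natural, because a particle without living cells never acquires any. For instance, if the center is initially dead and $d_*(0)<1$, then the convergence cannot be uniform.

Several questions are not settled here. Without (A3) we obtain existence only, and we do not know whether uniqueness or stability can then fail. The stability proof uses the spherical geometry through Lemma \ref{lem:nut}(iii). The analogous property is false for a flat layer of thickness $V$ with $F(c)=c$, where $c=\cosh(V-W)/\cosh V$. We have also not treated nonradial perturbations, a parabolic nutrient equation, or a consumption rate that depends on the cell densities.

\section*{Appendix: Proof of Theorem \ref{thm:sing}}

Put $G(w,z,\lambda)=H(w,z,\lambda)-Bz$, and write $t^{-B}=\exp(-B\log t)$. There are $C_0,\alpha>0$ such that $\|t^{-B}\|\le C_0t^\alpha$ for $0<t\le1$. The equation is equivalent to $(w^{-B}z)'=w^{-B}G/w$, and $w^{-B}z\to0$ as $w\to0$ when $z$ is bounded. So a continuous solution satisfies
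\[
z(w)=(\mathcal Tz)(w):=\int_0^1t^{-B}G(tw,z(tw),\lambda)\,\frac{dt}{t}.
\]
Conversely, a continuous fixed point of $\mathcal T$ solves the differential equation for $w>0$.

\textbf{Step 1. Existence and uniqueness.} We have $G_z(0,0,\lambda)=0$ and $|G(w,0,\lambda)|\le C_4w$ for some $C_4$. Choose $z_1,w_1>0$ such that
\[
\|G_z\|\le\frac{\alpha}{2C_0}\quad\text{for }w\le w_1,\ |z|\le z_1,\qquad \frac{C_0C_4w_1}{\alpha}\le\frac{z_1}2 .
\]
Then $\mathcal T$ maps the closed ball of radius $z_1$ in $C[0,w_1]$ into itself, and it is a contraction with constant $1/2$, uniformly in $\lambda$. Its fixed point therefore depends continuously on $\lambda$. The same estimate on $[0,w]$ gives $|z(w)|\le2C_0C_4w/\alpha$; in particular $z(0)=0$.

Any other solution lies in this ball on a smaller interval, and so agrees with $z$ there. It then agrees with $z$ on $[0,w_1]$, because the equation is regular for $w>0$.

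\textbf{Step 2. Regularity at $w=0$.} Since $z=O(w)$ and $G_z(0,0,\lambda)=0$, we have
\[
G(w,z(w),\lambda)/w\to H_w(0,0,\lambda)\qquad\text{as }w\to0 .
\]
By dominated convergence in the integral equation, $z(w)/w$ has a limit as $w\to0$. Hence $z'=Bz/w+G/w$ also has a limit, and $z\in C^1[0,w_1]$. \qed

\end{document}
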